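\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\e{\mathrm e}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\La{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
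\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title[Many-body localization in hierarchical spin systems]{Level spacing and many-body localization in hierarchical spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove many-body localization at all energies, with no hypothesis on level statistics, for hierarchical quantum spin systems in a strong random field. The two parts of a block of $n$ spins are coupled by an arbitrary operator with a random amplitude of size $\gamma^n$. Examples are Dyson's hierarchical version of the Heisenberg model, and nearest-neighbor chains in which any $n$ consecutive bonds include one of strength at most $\gamma^n$. The main step is to show that, with high probability, the $2^n$ eigenvalues of a block are separated by $\gamma^{n/5}$. We do this by a multiscale analysis of the discriminants of eigenvalue clusters, which turns a doubly exponential a priori bound into an exponential one. The homogeneous chain is not covered.
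\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A chain of weakly interacting spins in a strong random field is expected to be many-body localized \cite{BAA,GMP}. Its Hamiltonian should be diagonalized by a quasi-local unitary, so that every site carries a conserved spin and no eigenstate is thermal. A standard model is
\[
H=\sum_x h_xZ_x+\sum_I\gamma^{\abs I}\xi_IW_I ,\tag{$*$}
\]
where $Z_x$ is the third Pauli matrix at $x$, the second sum runs over intervals, $W_I$ is an operator on $I$ of norm at most one, the coefficients $h_x,\xi_I$ are independent random variables, and $\gamma\ll1$.

Elgart and Klein \cite{EK1} developed a multiscale analysis for the eigensystems of the Anderson model with this problem in view. Their induction rests on a level spacing estimate, which Klein and Molchanov \cite{KM} had derived from Minami's inequality \cite{M}. For interacting spins this is the missing input. Imbrie \cite{I} took it as a hypothesis, called limited level attraction. De Roeck, Hannani and Huveneers \cite{DHH} proved localization for $(*)$ assuming that the smallest eigenvalue gap in an interval of $n$ sites satisfies $\P\set{\gap<\eps}\le C^n\eps^\nu$. Borgnia et al.\ \cite{B+} amended and formally verified Imbrie's argument and extended it to XXZ and XYZ chains, again under a hypothesis of this type. The hypothesis remains open.

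The difficulty is that $2^n$ eigenvalues depend on only polynomially many random variables, and the rank one arguments behind Minami's inequality do not apply. What one can prove in general is a doubly exponential bound, $\gap\ge\exp(-Cn4^n)$ (Lemma~\ref{lemapriori}). This leaves room for rare regions with extremely accurate degeneracies. Such regions cannot be ignored, since degenerate multiplets, when enforced by a non-abelian symmetry, are expected to destroy localization \cite{PV}.

The unconditional results avoid this problem in different ways. Normal heat conduction has been ruled out \cite{DGHP}, and the ferromagnetic XXZ chain is localized in fixed energy intervals \cite{EK2,EK3}. At all energies, De Roeck and Hannani \cite{DHa} treated the quantum sun model, in which all couplings decay exponentially with the distance from a single center. Borgnia et al.\ \cite{B+} treated an Ising chain whose bonds follow a particular law with a very heavy tail at zero. These last two results are the closest to ours.

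In this paper we prove level spacing and localization for the hierarchical version of $(*)$, in the sense of Dyson \cite{Dy}: the sum is restricted to dyadic intervals, or to the blocks of any balanced hierarchy. The operators $W_I$ are arbitrary, and the random variables only need bounded densities. Our results can be summarized as follows. For any $q\ge1$ and small $\gamma$, a block of $n$ spins has $\gap>\gamma^{n/5}$ outside an event of probability $n^{-q}$ (Theorem~\ref{thmMSA}). Consequently the eigenvectors can be labeled by spin configurations, through a unitary with exponentially small tails (Theorem~\ref{thmloc}).

The hierarchical model keeps two features that make $(*)$ hard. First, the coupling between two blocks and their level spacing are both exponential in the size of the blocks. This is the borderline scaling in the avalanche theory of \cite{DHu}. A scheme that relied on the a priori bound alone would need couplings of size $\exp(-Cn4^n)$. Second, the system has no center. Resonant blocks can occur with positive density at every scale, and after a resonance only the doubly exponential bound is left.

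The proof therefore has to show that the system recovers from a resonance. To each block we attach a number $X$: the logarithm of the inverse discriminant of its worst cluster of eigenvalues, divided by $n\log(\gamma^{-1/5})$. It vanishes exactly when the block is level spacing. The discriminant of a cluster is analytic in the amplitude that couples two blocks, on a disc exponentially larger than the range of that amplitude. Hence switching on the coupling changes its logarithm by a factor of at most $\frac54$, while $n$ grows by a factor of at least $\frac32$. So $X$ contracts unless both blocks contain clusters, and in that case it is at most multiplicative. Roughly, $\log X$ follows the recursion $y=(y'+y''-c)_+$ of Derrida and Retaux \cite{DR}, and for small $\gamma$ we are in its subcritical phase. Degenerate multiplets are allowed to survive for many scales, and we never need to know their structure.

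Discriminants and Cartan-type estimates were used for level spacing in one-particle models by Imbrie and Mavi \cite{IM} and by Dietlein and Elgart \cite{DE}. The use of Cartan's estimate in a multiscale analysis goes back to \cite{BGS}, and averaging over a dilation of the random variables to \cite{Kl}. What is new here is the recursion for the discriminant across scales.

We do not prove localization for the homogeneous chain $(*)$, nor limited level attraction, which asks for a stronger tail than ours. Our theorem also does not contain the weak link theorem of \cite{B+}, since the weak bonds there are placed at random and ours are placed regularly. Remark~\ref{remgap} explains what is missing for $(*)$.

Section~\ref{secmain} contains the definitions and the results. Section~\ref{secprob} proves two probability estimates, and Section~\ref{secprep} the deterministic lemmas. The multiscale analysis is carried out in Section~\ref{secMSA}, and localization is derived in Section~\ref{secloc}. Section~\ref{secchain} treats nearest-neighbor chains. The estimate on analytic functions is proved in Appendix~\ref{appCartan}.

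\section{Main results}\label{secmain}

\begin{definition}
A \emph{hierarchy} on a finite set $\La$ is a family of subsets, called \emph{blocks}, obtained by repeated bisection. The set $\La$ is a block; each block $B$ with $\abs B\ge2$ is the disjoint union of two blocks $B',B''$, its \emph{children}, with
\begin{equation}\label{balance}
\tfrac13\abs B\le\abs{B'},\abs{B''}\le\tfrac23\abs B;
\end{equation}
and there are no other blocks.
\end{definition}

Every site is a block, and a block of $n$ sites contains $2n-1$ blocks. The Hilbert space of $B$ is $\bigotimes_{x\in B}\C^2$. Its standard basis $\set{|\sigma\rangle}_{\sigma\in\set{\pm1}^B}$ satisfies $Z_x|\sigma\rangle=\sigma_x|\sigma\rangle$. An operator on $B$ acts on larger blocks by tensoring with the identity.

\begin{definition}\label{defmodel}
Let $K\ge1$ and $0<\gamma<1$. The \emph{hierarchical model} assigns to each block $B$ the Hamiltonian
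\begin{equation}\label{model}
H_B=\sum_{x\in B}\omega_xZ_x+\sum_{\substack{\text{blocks }A\subset B\\ \abs A\ge2}}\gamma^{\abs A}\omega_AW_A ,
\end{equation}
where
\begin{enumerate}[(i)]
\item $W_A$ is a deterministic self-adjoint operator on $A$ with $\norm{W_A}\le1$;
\item the random variables $\omega_A$, one for each block (including the sites), are independent and take values in $[-1,1]$, and $\omega_A$ has a density bounded by $K\abs A^2$.
\end{enumerate}
\end{definition}

We write $\gap(H)$ for the smallest distance between two eigenvalues of $H$, counted with multiplicity. Constants $C_{a,b,\dots}$ depend only on the indicated parameters and may change from line to line. No constant depends on $\La$, on the hierarchy, or on the operators $W_A$.

The multiscale analysis gives the following theorem.

\begin{theorem}\label{thmMSA}
For all $K,q\ge1$ there is $\gamma_0=\gamma_0(K,q)>0$ such that, for $\gamma\le\gamma_0$ and every block $B$,
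\begin{equation}\label{concMSA}
\P\set{\gap(H_B)\le\gamma^{\abs B/5}}\le\gamma^{1/80}\abs B^{-q}.
\end{equation}
\end{theorem}

From it we derive localization.

\begin{theorem}\label{thmloc}
For all $K,q\ge1$ there is $\gamma_1=\gamma_1(K,q)>0$ such that the following holds for $\gamma\le\gamma_1$. With probability one, every $H_B$ has simple spectrum and an orthonormal eigenbasis
\[
\psi^B_\sigma=U_B|\sigma\rangle,\qquad\sigma\in\set{\pm1}^B,
\]
where the unitary $U_B$ depends only on the variables $\omega_A$ with $A\subset B$. There are random integers $\rho_x\ge1$, $x\in\La$, with
\begin{equation}\label{rhotail}
\P\set{\rho_x>r}\le3^{q+2}\gamma^{1/80}r^{-q}\quad\text{for all }r\ge1,
\end{equation}
such that, if $x\in B$, $\abs B\ge\rho_x$, and $O$ is any operator on $B$, then
\begin{equation}\label{quasiloc}
\begin{aligned}
\norm{U_\La OU_\La^*-U_BOU_B^*}&\le\gamma^{3\abs B/5}\norm O,\\
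\norm{U_\La^*OU_\La-U_B^*OU_B}&\le\gamma^{3\abs B/5}\norm O .
\end{aligned}
\end{equation}
\end{theorem}

Theorem~\ref{thmloc} implies the usual manifestations of many-body localization. We write $O(t)=\e^{itH_\La}O\e^{-itH_\La}$ and $\langle O\rangle_\sigma=\langle\psi^\La_\sigma,O\psi^\La_\sigma\rangle$.

\begin{corollary}\label{corloc}
Under the hypotheses of Theorem~\ref{thmloc}, the following holds with probability one.
\begin{enumerate}[(i)]
\item The operators $\tau_x=U_\La Z_xU_\La^*$ commute with $H_\La$ and with each other, and their joint eigenvalues label the eigenvectors. If $x\in B$ and $\abs B\ge\rho_x$, then $\tau_x$ is within $\gamma^{3\abs B/5}$ of an operator on $B$.
\item If $\rho_x=1$, then
\[
\max_\sigma\abs{\langle Z_x\rangle_\sigma-\sigma_x}\le\gamma^{3/5}\quad\text{and}\quad\sup_{t\in\R}\norm{Z_x(t)-Z_x}\le2\gamma^{3/5}.
\]
\item If $x\in B$, $\abs B\ge\rho_x$, and $O$ is an operator on $B$ commuting with $H_B$ (for instance $H_B$ itself), then
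\[
\sup_{t\in\R}\norm{O(t)-O}\le2\gamma^{3\abs B/5}\norm O .
\]
\item Let $O_1,O_2$ have norm one and act on disjoint blocks $B_1\ni x_1$ and $B_2\ni x_2$ with $\abs{B_i}\ge\rho_{x_i}$. Then
\[
\max_\sigma\abs{\langle O_1O_2\rangle_\sigma-\langle O_1\rangle_\sigma\langle O_2\rangle_\sigma}\le2\gamma^{3\abs{B_1}/5}+2\gamma^{3\abs{B_2}/5}.
\]
\item If the blocks are intervals of $\Z$, then every eigenvector of $H_\La$ has entanglement entropy at most $1+\rho_x\log2$ across the bond $\set{x,x+1}$.
\item Let $\La_1\subsetneq\La_2\subsetneq\cdots$, each a block of the next. Then $\alpha(O)=\lim_kU_{\La_k}OU_{\La_k}^*$ defines an automorphism of the quasi-local algebra, and the observables $\alpha(Z_x)$ are conserved by the infinite volume dynamics.
\end{enumerate}
\end{corollary}

Here (i) provides a complete set of local integrals of motion, and (ii) is the failure of thermalization. Part (iii) is absence of transport for all times. Parts (iv) and (v) are clustering and the area law, for all eigenstates at once.

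\begin{remark}\label{remmany}
A block may carry many independent amplitudes. Suppose its term in \eqref{model} is $\gamma^{\abs A}\sum_{i=1}^m\xi_iW_i$, with $m\le\abs A^2$, $\norm{W_i}\le1$, and $\xi_i$ independent and uniform on $[0,1]$. Then $\omega_A=\max_i\xi_i$ has density $mt^{m-1}\le\abs A^2$ and is independent of the ratios $\xi_i/\omega_A$. Conditioning on these ratios, we are in the setting of Definition~\ref{defmodel} with $4\gamma$ in place of $\gamma$. In particular, the results apply to Dyson's version of the random field Heisenberg model,
\[
\sum_xh_xZ_x+\sum_{x<y}\gamma^{d(x,y)}\xi_{xy}\,\vec S_x\cdot\vec S_y ,
\]
where $d(x,y)$ is the length of the smallest dyadic interval containing $x$ and $y$.
\end{remark}

The results also apply to nearest-neighbor chains. Consider
\begin{equation}\label{chain}
H=\sum_{x=1}^Lh_xZ_x+\sum_{x=1}^{L-1}\gamma^{w_x}\xi_xW_{x,x+1},
\end{equation}
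where $W_{x,x+1}$ is self-adjoint, acts on $\set{x,x+1}$, and has norm at most one. The variables $h_x,\xi_x\in[-1,1]$ are independent, with densities bounded by $K$. The exponents $w_x\in[1,\infty]$ are deterministic.

\begin{corollary}\label{corchain}
Suppose that
\begin{equation}\label{wcond}
\text{for every $n$, any $n$ consecutive bonds include one with }w_x\ge n .
\end{equation}
Let $q\ge1$ and $\gamma\le\gamma_1(K,q)^4$. Then almost surely $H$ is diagonalized in the standard basis by a unitary $U$ with the following property. There are random integers $\rho_x\ge1$ with $\P\set{\rho_x>r}\le3^{q+2}\gamma^{1/320}r^{-q}$ for $r\ge1$ such that, for every operator $O$ at the site $x$ and every $r\ge3\rho_x$, both $UOU^*$ and $U^*OU$ are within $\gamma^{r/20}\norm O$ of operators on $[x-r,x+r]$. Moreover, Corollary~\ref{corloc}(i)--(v) holds with $\gamma^{1/4}$ in place of $\gamma$, for a hierarchy of intervals.
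\end{corollary}

This covers the mixed field Ising, XXZ and Heisenberg interactions. Condition \eqref{wcond} holds for the limit-periodic modulation in which $w_x$ is twice the largest power of $2$ dividing $x$. It also holds for the smooth quasi-periodic modulation $w_x=C_\beta/\abs{\sin\pi(\theta+x\beta)}$, for any phase $\theta$ and any badly approximable $\beta$, because $n$ consecutive points of such an orbit are $O(1/n)$-dense in the circle.

\section{Probability estimates}\label{secprob}

From now on $B$ is a block, $n=\abs B$, and $E_1\le\dots\le E_{2^n}$ are the eigenvalues of $H_B$. Note that $\norm{H_B}\le2n$. Neither estimate in this section requires $\gamma$ to be small.

\begin{lemma}\label{lemapriori}
Almost surely $H_B$ has simple spectrum. Moreover,
\begin{equation}\label{apriori}
\E\Bigl(\sum_{i\ne j}\log^+\frac1{\abs{E_i-E_j}}\Bigr)^p\le C_{K,p}^{\,n}\quad\text{for all }p\ge1,
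\end{equation}
and $\gap(H_B)\ge\exp(-C_Kn4^n)$ with probability at least $1-\e^{-n}$.
\end{lemma}

\begin{proof}
Condition on the $\omega_A$ with $\abs A\ge2$. Number the sites $1,\dots,n$, and change variables by $\omega_1=t$ and $\omega_k=u_k+2^{1-k}t$ for $k\ge2$. The Jacobian is one, so $(t,u)$ has a density bounded by $K^n$ and supported in $[-1,1]\times[-2,2]^{n-1}$.

We have $H_B=tT+H^{(u)}$, where $T=\sum_k2^{1-k}Z_k$ has $\gap(T)=2^{2-n}$. The discriminant $P=\prod_{i\ne j}(E_i-E_j)$ is a homogeneous polynomial of degree $M=2^n(2^n-1)$ in the entries of $H_B$. As a polynomial in $t$ it therefore has degree $M$, and its leading coefficient is the discriminant of $T$, of modulus at least $2^{-nM}$. In particular $P\ne0$ almost surely.

Let $t_1,\dots,t_M\in\C$ be the roots of this polynomial, and set
\[
Y=\frac1M\sum_{k=1}^M\log^+\frac1{\abs{t-t_k}} .
\]
Since $\abs{E_i-E_j}\le4n$,
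\begin{equation}\label{sumY}
\sum_{i\ne j}\log^+\frac1{\abs{E_i-E_j}}\le-\log\abs P+M\log(4n)\le4^n(3n+Y).
\end{equation}
By convexity, and because $\int_{-1}^1\abs{t-a}^{-1/2}dt\le4$ for all $a\in\C$, we have $\int_{-1}^1\e^{Y/2}dt\le6$. Hence $\E\,\e^{Y/2}\le6(4K)^n$. The estimate \eqref{apriori} now follows from \eqref{sumY} and $y^p\le C_p\e^{y/2}$. The last claim follows from \eqref{sumY} and Chebyshev's inequality.
\end{proof}

For $n\ge2$ we write $n'=\abs{B'}$ and $n''=\abs{B''}$, and introduce the decoupled Hamiltonian
\[
H_B^0=H_{B'}+H_{B''},\qquad\text{so that}\qquad H_B=H^0_B+\gamma^n\omega_BW_B .
\]

\begin{definition}
Let $0<\eps<1$. A block $B$ with $n\ge2$ is \emph{$\eps$-nonresonant} if
\begin{equation}\label{nonres}
\abs{a+b}\ge\eps\max\set{\abs a,\abs b}
\end{equation}
whenever $a$ is a difference of two eigenvalues of $H_{B'}$ and $b$ is a difference of two eigenvalues of $H_{B''}$.
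\end{definition}

This condition is relative. It says nothing about the spacing within either child, and so it can be verified however degenerate the children are.

\begin{lemma}\label{lemnonres}
We have $\P\set{B\text{ is not $\eps$-nonresonant}}\le C_K^{\,n}\eps$. In particular, $H_B^0$ has simple spectrum almost surely.
\end{lemma}

\begin{proof}
We first note that $\sum_{A\subset B}\log\abs A\le2(n-\sqrt n)$, where the sum is over blocks. This follows by induction, since \eqref{balance} gives
\[
2\bigl(\sqrt{n'}+\sqrt{n''}-\sqrt n\bigr)\ge0.78\sqrt n\ge\log n .
\]
Apply this to $B''$ and let $d=2n''-1$. The vector $\omega''=(\omega_A)_{A\subset B''}$ then has density at most $(2K\e^2)^{2n}$ with respect to the uniform probability measure on $[-1,1]^d$.

Condition on $H_{B'}$, and fix the indices of the eigenvalues defining $a$ and $b$. There are at most $4^n$ choices. If \eqref{nonres} fails, then $a\ne0$ and
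\begin{equation}\label{ratio}
(1-\eps)\abs a<\abs b<(1-\eps)^{-1}\abs a .
\end{equation}
Since $H_{B''}$ is linear in $\omega''$, the function $b$ is positively homogeneous of degree one in $\omega''$. Under the uniform measure, $s=\norm{\omega''}_\infty$ is independent of $\omega''/s$ and has density $ds^{d-1}\le2n$ on $[0,1]$. Given $\omega''/s$, condition \eqref{ratio} confines $s$ to an interval whose endpoints have ratio $(1-\eps)^2$. Such an interval meets $[0,1]$ in a set of length at most $2\eps$. So the probability in question is at most $4^n(2K\e^2)^{2n}4n\eps$.

The last claim follows by letting $\eps\to0$ and applying Lemma~\ref{lemapriori} to both children.
\end{proof}

\section{Preparation for the multiscale analysis}\label{secprep}

We set
\[
\delta=\gamma^{1/5},\qquad\ell=\log(1/\delta),
\]
and assume from now on that $\delta\le4^{-12}$. In this section we fix a realization for which all the operators $H_B$ and $H^0_B$ have simple spectrum. We call $B$ \emph{level spacing} if $\gap(H_B)>\delta^n$, and \emph{nonresonant} if it is $\delta^{n/4}$-nonresonant.

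\subsection{The crowding number}

For a finite set $S\subset\R$ with $\diam S\le1$, let
\[
\cD(S)=\sum_{E,\tilde E\in S,\ E\ne\tilde E}\log\frac1{\lvert E-\tilde E\rvert}.
\]
The sum is over ordered pairs, and all its terms are nonnegative.

\begin{definition}
The \emph{crowding number} of a block $B$ is
\[
X_B=\frac1{n\ell}\max\set{\cD(S);\ S\subset\sigma(H_B),\ \diam S\le\delta^n}.
\]
\end{definition}

Each ordered pair in such a set $S$ contributes at least $n\ell$ to $\cD(S)$, so $\abs S(\abs S-1)\le X_B$. Hence $X_B=0$ if $B$ is level spacing, and $X_B\ge2$ otherwise. In the second case,
\begin{equation}\label{card}
\abs S^2\le2X_B\quad\text{for all }S\subset\sigma(H_B)\text{ with }\diam S\le\delta^n .
\end{equation}
Thus $X_B$ controls both the multiplicity and the accuracy of the near degeneracies.

\subsection{Clusters of the decoupled Hamiltonian}

Let $n\ge2$. Cut $\sigma(H_B^0)$ at every gap larger than $3\delta^n$, and call the resulting pieces \emph{clusters}. There are at most $2^n$ clusters, and each has diameter at most $3(2^n-1)\delta^n$.

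\begin{lemma}\label{lemcluster}
If $B$ is nonresonant, then every cluster $\cC$ satisfies
\begin{equation}\label{clusterbd}
\frac{\cD(\cC)}{n\ell}\le
\begin{cases}
\frac23(X_{B'}+X_{B''})&\text{if }X_{B'}X_{B''}=0,\\[2pt]
\frac72X_{B'}X_{B''}&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Each point of $\cC$ can be written uniquely as $E'+E''$ with $E'\in\sigma(H_{B'})$ and $E''\in\sigma(H_{B''})$. Let $S'$ and $S''$ be the sets of the $E'$ and $E''$ that occur. The difference of two points of $\cC$ has the form $a+b$ as in \eqref{nonres}, so
\[
\max\set{\abs a,\abs b}\le3\cdot2^n\delta^{3n/4}\le\delta^{2n/3}.
\]
Here we used $\delta^{1/12}\le\frac14$ and $n\ge2$. By \eqref{balance}, $\diam S'\le\delta^{n'}$ and $\diam S''\le\delta^{n''}$. Therefore
\[
\cD(S')\le n'\ell X_{B'}\quad\text{and}\quad\cD(S'')\le n''\ell X_{B''}.
\]

If $X_{B''}=0$, then $S''$ is a single point and $\cC$ is a translate of $S'$. Since $n'\le\frac23n$, we obtain \eqref{clusterbd}. The case $X_{B'}=0$ is symmetric.

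Suppose both crowding numbers are positive, and consider an ordered pair of distinct points of $\cC$. If $a\ne0$, then $\log(1/\abs a)\ge n'\ell\ge\frac13n\ell$, so \eqref{nonres} gives
\[
\log\frac1{\abs{a+b}}\le\frac{n\ell}4+\log\frac1{\abs a}\le\frac74\log\frac1{\abs a}.
\]
Each ordered pair of distinct points of $S'$ arises in this way from at most $\abs{S''}^2$ pairs in $\cC$. If $a=0$, then $b\ne0$, and the same argument applies with the children exchanged. Using \eqref{card} for both children, we get
\[
\cD(\cC)\le\tfrac74\bigl(\abs{S''}^2\cD(S')+\abs{S'}^2\cD(S'')\bigr)\le\tfrac72(n'+n'')\ell X_{B'}X_{B''}.\qedhere
\]
\end{proof}

\subsection{Discriminants of clusters}

\begin{lemma}\label{lemdisc}
Let $n\ge2$ and $R=\delta^{-4n}$. For each cluster $\cC$ there is a function $f_\cC$, independent of $\omega_B$ and holomorphic near the closed disc $\abs z\le R$, such that $\abs{f_\cC}\le1$ on this disc and
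\begin{equation}\label{discbd}
\log\frac1{\abs{f_\cC(0)}}=\cD(\cC),\qquad n\ell X_B\le\max_\cC\log\frac1{\abs{f_\cC(\omega_B)}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $H(z)=H_B^0+z\gamma^nW_B$, and note that $R\gamma^n=\delta^n$. Since $H_B^0$ is self-adjoint, for $\abs z<\frac54R$ the spectrum of $H(z)$ lies within $\frac54\delta^n$ of $\sigma(H^0_B)$. The open sets
\[
\Omega_\cC=\set{\zeta\in\C;\ \dist(\zeta,\cC)<\tfrac32\delta^n}
\]
are disjoint, contain this spectrum, and have no eigenvalue of $H(z)$ on their boundaries. So the Riesz projection $\Pi_\cC(z)$ of $H(z)$ for $\Omega_\cC$ is holomorphic and has rank $\abs\cC$.

Let $\lambda_1(z),\dots,\lambda_{\abs\cC}(z)$ be the eigenvalues of $H(z)$ in $\Omega_\cC$, with algebraic multiplicity, and set
\[
f_\cC(z)=\prod_{i\ne j}\bigl(\lambda_i(z)-\lambda_j(z)\bigr).
\]
An empty product equals one. The function $f_\cC$ is a polynomial in the power sums $\tr H(z)^k\Pi_\cC(z)$, so it is holomorphic. Every factor has modulus at most $\diam\Omega_\cC\le3(2\delta)^n\le1$. This gives $\abs{f_\cC}\le1$, and the equality in \eqref{discbd} holds by definition.

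The eigenvalues of $H_B=H(\omega_B)$ lie within $\gamma^n$ of $\sigma(H_B^0)$. Those in different sets $\Omega_\cC$ are therefore more than $3\delta^n-2\gamma^n\ge\delta^n$ apart. So a set $S\subset\sigma(H_B)$ with $\diam S\le\delta^n$ lies in a single $\Omega_\cC$. Since all the factors of $f_\cC$ have modulus at most one, $\cD(S)\le\log(1/\abs{f_\cC(\omega_B)})$.
\end{proof}

\subsection{Eigenvectors}

We call a block with $n\ge2$ \emph{regular} if it is nonresonant and both its children are level spacing. Otherwise we call it \emph{irregular}.

\begin{lemma}\label{lemrot}
Let $n\ge2$. There is a unitary $R_B$ on $B$, depending measurably on $H_B^0$ and $H_B$, that maps the eigenvectors of $H_B^0$ to those of $H_B$. If $B$ is regular, then $\norm{R_B-1}\le\delta^{3n}$.
\end{lemma}

\begin{proof}
Let $\varphi_j$ and $\psi_j$ be normalized eigenvectors of $H_B^0$ and $H_B$, with eigenvalues $E_j^0$ and $E_j$ in increasing order. Choose the phases measurably, with $\langle\varphi_j,\psi_j\rangle\ge0$, and set $R_B\varphi_j=\psi_j$.

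If $B$ is regular, then \eqref{nonres} and \eqref{balance} give $\gap(H_B^0)\ge\delta^{n/4}\delta^{2n/3}\ge\delta^n$. By Weyl's inequality $\lvert E_j-E_j^0\rvert\le\gamma^n$, so $\lVert(H_B^0-E_j^0)\psi_j\rVert\le2\gamma^n$. Hence the component of $\psi_j$ orthogonal to $\varphi_j$ has norm at most $2\delta^{4n}$, and
\[
\norm{\psi_j-\varphi_j}^2=2\bigl(1-\langle\varphi_j,\psi_j\rangle\bigr)\le2\bigl(1-\langle\varphi_j,\psi_j\rangle^2\bigr)\le8\delta^{8n}.
\]
Summing over $j$, we get $\norm{R_B-1}^2\le8\cdot2^n\delta^{8n}\le\delta^{6n}$.
\end{proof}

\section{Multiscale analysis}\label{secMSA}

In this section we prove Theorem~\ref{thmMSA}. It is a consequence of the following bound on the moments of the crowding number.

\begin{proposition}\label{propMSA}
Let $K,q\ge1$, and let $p=p(q)$ be the smallest positive integer with $2\cdot3^q(5/6)^p\le\frac13$. If $\delta$ is small enough, depending only on $K$ and $q$, then every block satisfies
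\begin{equation}\label{moment}
\E X_B^p\le\delta^{1/16}\abs B^{-q}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmMSA}]
If $\gap(H_B)\le\gamma^{\abs B/5}=\delta^{\abs B}$, then $X_B\ge2$. Now apply \eqref{moment} and Markov's inequality.
\end{proof}

\subsection{The induction step}

\begin{lemma}\label{lemstep}
For every block $B$ there is an event $\cG_B$ with
\begin{equation}\label{probG}
\P\set{\cG_B^c}\le\bigl(C_K\delta^{1/4}\bigr)^n
\end{equation}
on which $X_B=0$ if $n=1$, and on which, if $n\ge2$,
\begin{equation}\label{recursion}
X_B\le
\begin{cases}
\frac56(X_{B'}+X_{B''})&\text{if }X_{B'}X_{B''}=0,\\[2pt]
5X_{B'}X_{B''}&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For a site $x$ take $\cG_x=\set{2\abs{\omega_x}>\delta}$, whose complement has probability at most $K\delta$.

For $n\ge2$, let $\cG_B$ be the event that $B$ is nonresonant and
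\begin{equation}\label{cartanevent}
\log\frac1{\abs{f_\cC(\omega_B)}}\le\frac54\log\frac1{\abs{f_\cC(0)}}\quad\text{for every cluster }\cC .
\end{equation}
On this event \eqref{recursion} follows from Lemmas~\ref{lemcluster} and~\ref{lemdisc}, since $\frac54\cdot\frac23=\frac56$ and $\frac54\cdot\frac72\le5$.

By Lemma~\ref{lemnonres}, $B$ fails to be nonresonant with probability at most $C_K^n\delta^{n/4}$. Now condition on all the variables other than $\omega_B$. This fixes the clusters and the functions $f_\cC$, and almost surely $f_\cC(0)\ne0$. We apply Lemma~\ref{lemCartan} with $R=\delta^{-4n}$. For each cluster, the inequality in \eqref{cartanevent} fails on a set of values of $\omega_B$ of Lebesgue measure at most $9\delta^{n/4}$. So \eqref{cartanevent} fails with probability at most $2^n\cdot Kn^2\cdot9\delta^{n/4}$. This proves \eqref{probG}.
\end{proof}

\subsection{Summing the recursion}

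\begin{proof}[Proof of Proposition~\ref{propMSA}]
Let $m_B=\E X_B^p$. Since $n\ell\ge1$, Lemma~\ref{lemapriori} gives $\E X_B^{2p}\le C_{K,2p}^{\,n}$. By the Cauchy--Schwarz inequality and \eqref{probG},
\[
\E\bigl(X_B^p\,\mathbf 1_{\cG_B^c}\bigr)\le\bigl(C_1\delta^{1/8}\bigr)^n,\qquad C_1=C_1(K,q).
\]
For $n\ge2$, on $\cG_B$ we have by \eqref{recursion}
\[
X_B^p\le(5/6)^p\bigl(X_{B'}^p+X_{B''}^p\bigr)+5^pX_{B'}^pX_{B''}^p .
\]
The random variables $X_{B'}$ and $X_{B''}$ are independent. Therefore
\begin{equation}\label{mrec}
m_B\le(5/6)^p(m_{B'}+m_{B''})+5^pm_{B'}m_{B''}+\bigl(C_1\delta^{1/8}\bigr)^n .
\end{equation}
For $n=1$ the same bound holds with only the last term.

Let $\eta=\delta^{1/16}$, and take $\delta$ so small that
\[
5^p9^q\eta\le\tfrac13\quad\text{and}\quad2^qC_1\delta^{1/8}\le\tfrac13\eta .
\]
We prove $m_B\le\eta n^{-q}$ by induction on $n$. Since $n\le2^n$, the last term in \eqref{mrec} is at most
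\[
n^{-q}\bigl(2^qC_1\delta^{1/8}\bigr)^n\le\tfrac13\eta n^{-q}.
\]
This settles $n=1$. For $n\ge2$, the induction hypothesis and \eqref{balance} give $m_{B'},m_{B''}\le3^q\eta n^{-q}$. The first term in \eqref{mrec} is then at most $\frac13\eta n^{-q}$ by the choice of $p$. The second is at most $5^p9^q\eta^2n^{-2q}\le\frac13\eta n^{-q}$.
\end{proof}

\section{Deriving localization}\label{secloc}

\begin{proof}[Proof of Theorem~\ref{thmloc}]
By Lemmas~\ref{lemapriori} and~\ref{lemnonres}, almost surely all the operators $H_B$ and $H_B^0$ have simple spectrum. Define recursively
\begin{equation}\label{defU}
U_x=1,\qquad U_B=R_B\,(U_{B'}\otimes U_{B''}),
\end{equation}
with $R_B$ as in Lemma~\ref{lemrot}. By induction, the vectors $U_B|\sigma\rangle$ form an eigenbasis of $H_B$.

Let $\rho_x$ be the largest size of an irregular block containing $x$, and let $\rho_x=1$ if there is none. By Theorem~\ref{thmMSA}, Lemma~\ref{lemnonres} and \eqref{balance}, for small $\delta$ we have
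\[
\P\set{B\text{ is irregular}}\le2\cdot3^q\delta^{1/16}n^{-q}+C_K^n\delta^{n/4}\le3^{q+1}\delta^{1/16}n^{-q}.
\]
The blocks containing $x$ are nested, and their sizes grow by a factor of at least $\frac32$ at each step. Summing over those of size larger than $r$ gives \eqref{rhotail}.

Now let $x\in B$ with $\abs B\ge\rho_x$, and let $B=B_0\subset B_1\subset\dots\subset B_k=\La$ be the blocks containing $B$. Then $B_1,\dots,B_k$ are regular. Fix $j\ge1$, and let $V$ be the tensor product in \eqref{defU} for the block $B_j$. For an operator $O$ on $B$ we have
\[
VOV^*=U_{B_{j-1}}OU_{B_{j-1}}^*\quad\text{and}\quad V^*OV=U_{B_{j-1}}^*OU_{B_{j-1}},
\]
because the unitary of the other child acts on different sites. Moreover, $\lVert U_{B_j}-V\rVert\le\delta^{3\abs{B_j}}$ by Lemma~\ref{lemrot}. So both differences in \eqref{quasiloc} are at most
\[
2\norm O\sum_{j=1}^k\delta^{3\abs{B_j}}\le2\norm O\sum_{m>\abs B}\delta^{3m}\le\delta^{3\abs B}\norm O.\qedhere
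\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corloc}]
Part (i) follows from \eqref{quasiloc} with $O=Z_x$. Taking $B=\set x$ gives $\norm{\tau_x-Z_x}\le\gamma^{3/5}$ when $\rho_x=1$, which implies (ii).

For (iii), note that $D=U_B^*OU_B$ is diagonal, because $H_B$ has simple spectrum. Hence $U_\La DU_\La^*$ commutes with $H_\La$. By \eqref{quasiloc} it is within $\gamma^{3\abs B/5}\norm O$ of $U_BDU_B^*=O$.

For (iv), write the three expectations in the product state $|\sigma\rangle$, in terms of the operators $U_\La^*O_iU_\La$. Replace these by $U_{B_i}^*O_iU_{B_i}$, using \eqref{quasiloc}. The new operators act on disjoint blocks, so they are uncorrelated in $|\sigma\rangle$.

For (v), let $B_1\subset\dots\subset B_k=\La$ be the blocks containing both $x$ and $x+1$. Let $s_j$ be the largest entropy of an eigenvector of $H_{B_j}$ across the bond, and let $s_0=0$. For $j\ge2$, one child of $B_j$ is $B_{j-1}$ and the other lies on one side of the bond. For $j=1$ the bond separates the children. So the eigenvectors of $H^0_{B_j}$ have entropy at most $s_{j-1}$.

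If $B_j$ is irregular, we use $s_j\le\abs{B_j}\log2\le\rho_x\log2$. If $B_j$ is regular and has $n$ sites, we use Lemma~\ref{lemrot} and the Fannes--Audenaert inequality \cite{Au}. It implies that two density matrices in dimension at most $2^n$, at trace distance at most $\theta\le\frac12$, have entropies differing by at most $n\theta+2\sqrt\theta$. With $\theta=\delta^{3n}$ this gives $s_j\le s_{j-1}+\delta^n$. Summing over the blocks after the last irregular one proves (v).

For (vi), fix $x\in\La_1$. The number $\rho_x$ is nondecreasing in $k$, and by \eqref{rhotail} its limit is almost surely finite. By \eqref{quasiloc}, the sequences $U_{\La_k}OU_{\La_k}^*$ and $U_{\La_k}^*OU_{\La_k}$ are Cauchy for every local $O$. The limits extend to isometric $*$-homomorphisms of the quasi-local algebra, and these are inverse to each other. By Duhamel's formula, passing from a block containing the support of $O$ to its parent $B$ changes the time evolution of $O$ by at most $2\abs t\gamma^{\abs B}\norm O$. So the finite volume dynamics converge as well. Since $U_{\La_k}Z_yU_{\La_k}^*$ commutes with $H_{\La_k}$ for every $y\in\La_k$, the limit $\alpha(Z_y)$ is conserved.
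\end{proof}

\section{Connection with nearest-neighbor chains}\label{secchain}

\begin{proof}[Proof of Corollary~\ref{corchain}]
An interval $B$ of $n\ge2$ sites has $n-2\lceil n/3\rceil+1\ge n/4$ consecutive bonds that split it as in \eqref{balance}. By \eqref{wcond}, one of them, $\set{x,x+1}$, has $w_x\ge n/4$. We split $B$ there and set
\[
\omega_B=\xi_x,\qquad W_B=\gamma^{w_x-n/4}W_{x,x+1}.
\]
Starting from $[1,L]$, this produces a hierarchy of intervals in which each bond splits exactly one block. So \eqref{chain} is the hierarchical model with parameter $\gamma^{1/4}$, and Theorem~\ref{thmloc} and Corollary~\ref{corloc} apply.

Given $x$ and $r\ge3\rho_x$, let $B$ be the largest block containing $x$ with $\abs B\le r$. Then $B\subset[x-r,x+r]$. If $B=[1,L]$ there is nothing to prove. Otherwise $\abs B>r/3\ge\rho_x$, and the error in \eqref{quasiloc} is at most $\gamma^{3\abs B/20}\norm O\le\gamma^{r/20}\norm O$.
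\end{proof}

\begin{remark}
Most bonds need not be weak. Fix $n_0$, and omit the factor $\gamma^{\abs A}$ in \eqref{model} when $\abs A\le n_0$. The lemmas of Section~\ref{secprob} remain valid. For $\abs B\le n_0$, Lemma~\ref{lemapriori} gives $\E X_B^p\le C_{K,p,n_0}/\ell$. So, for $\delta$ small depending also on $n_0$, the induction in Proposition~\ref{propMSA} can start from these blocks, with $\eta=\ell^{-1/2}$. Theorems~\ref{thmMSA} and~\ref{thmloc} then hold with $\ell^{-1/2}$ in place of $\gamma^{1/80}$, provided we take $\rho_x\ge n_0$ and restrict \eqref{rhotail} to $r\ge n_0$. In a chain, the weakened bonds then have density at most $3/n_0$.
\end{remark}

\begin{remark}\label{remgap}
In the limit-periodic example the average of $w_x$ over the first $n$ bonds is of order $\log n$. In the homogeneous chain it is constant. There the bond between two long intervals is much larger than their level spacing, and only its effect on distant spins is expected to be exponentially small. As that bond is switched off, the clusters can cross exponentially many other levels, and we have no substitute for Lemma~\ref{lemdisc}.
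\end{remark}

\appendix

\section{An estimate of Cartan type}\label{appCartan}

The following lemma is a variant of the classical minimum modulus estimates \cite{L}. We need a version in which the constant in front of $\log(1/\abs{f(0)})$ is close to one, and the exceptional set does not depend in size on $f(0)$.

\begin{lemma}\label{lemCartan}
Let $R>1$. Let $f$ be holomorphic near the closed disc $\abs z\le R$, with $\abs f\le1$ on this disc and $f(0)\ne0$. Then
\[
\abs{\set{t\in[-1,1];\ \log\frac1{\abs{f(t)}}>\frac54\log\frac1{\abs{f(0)}}}}\le9R^{-1/16}.
\]
\end{lemma}

\begin{proof}
Let $D=\log(1/\abs{f(0)})$. If $D=0$, then $f$ is constant, so we assume $D>0$. By the Poisson--Jensen formula,
\[
\log\frac1{\abs{f(z)}}=u(z)+\sum_jg(z,a_j),\qquad g(z,a)=\log\frac{\abs{R^2-\bar az}}{R\abs{z-a}},
\]
where $u\ge0$ is harmonic and the $a_j$ are the zeros of $f$ in the open disc. Thus $F=D^{-1}\log(1/\abs f)$ is a convex combination of functions $k$ of the form $u/u(0)$ or $g(\cdot,a)/g(0,a)$. Let $s=\frac14\log R$. We claim that each such $k$ satisfies
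\begin{equation}\label{kexp}
\int_{-1}^1\e^{s(k(t)-1)}\,dt\le9 .
\end{equation}

Suppose first that $k=u/u(0)$, or that $\abs a\ge\sqrt R$. Then $k$ is positive and harmonic in $\abs z<\sqrt R$, with $k(0)=1$. For $\abs t\le1$, Harnack's inequality gives
\[
s(k(t)-1)\le\frac{2s}{\sqrt R-1}=\frac{\log\sqrt R}{\sqrt R-1}\le1 ,
\]
so the integral is at most $2\e$.

If $\abs a<\sqrt R$, then $g(0,a)=\log(R/\abs a)>2s$. For $\abs t\le1$,
\[
g(t,a)-g(0,a)=\log\frac{\abs{R^2-\bar at}}{R^2}+\log\frac{\abs a}{\abs{t-a}}\le\log\Bigl(2+\frac2{\abs{t-a}}\Bigr).
\]
Hence $\e^{s(k(t)-1)}\le\sqrt2\,\bigl(1+\abs{t-a}^{-1/2}\bigr)$, and the integral is at most $6\sqrt2<9$.

By convexity of the exponential, \eqref{kexp} also holds with $F$ in place of $k$. Chebyshev's inequality then bounds the measure of $\set{F>\frac54}$ by $9\e^{-s/4}=9R^{-1/16}$.
\end{proof}

\end{document}
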